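\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cleveref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Pfin}{\mathcal{P}_{\mathtt{fin}}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\PCA}{\Pi^1_1\mbox{-}\mathsf{CA}}
\newcommand{\PHT}{\mathsf{PHT}}
\newcommand{\FU}{\mathsf{FU}}
\newcommand{\AU}{\mathsf{AU}}
\newcommand{\zero}{\mathbf{0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Hindman's theorem with prescribed summands\\ implies $\ATR_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Taking the idempotent of the Galvin--Glazer proof from a given left ideal yields a version of Hindman's theorem in which some summands come from a prescribed infinite set. We prove that this version codes every hyperarithmetic set in one application, that it has a computable 2-coloring with no hyperarithmetic solution, and that with two prescribed summands per term it implies $\ATR_0$ over $\RCA_0$. It is provable in $\PCA_0$. We also show that Ellis's theorem on pointwise limits in distal systems is equivalent to $\ATR_0$.
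\end{abstract}

\section{Introduction}

The following theorem was proved by Hindman~\cite{hindman} in 1974.

\begin{theorem}[Hindman]
Whenever $\NN$ is finitely colored, there is an infinite set all of whose non-empty finite sums of distinct elements receive the same color.
\end{theorem}

Its best known proof, due to Galvin and Glazer, finds an idempotent in the compact semigroup $(\beta\NN,+)$ and reads a solution off this ultrafilter (see~\cite{hs}). The logical analysis of the theorem began with Blass, Hirst and Simpson~\cite{bhs}.

\begin{theorem}[Blass, Hirst and Simpson]\label[theorem]{thm:bhs}
Over $\RCA_0$, Hindman's theorem for two colors implies $\ACA_0$. The system $\ACA_0^+$ proves Hindman's theorem, and also its iterated form: given countably many finite colorings, there is one sequence such that each coloring is constant on the finite sums of some tail.
\end{theorem}

Here $\ACA_0^+$ asserts that every set has an $\omega$-jump. Subsequent work suggested that ultrafilters contribute nothing beyond this bound. Towsner~\cite{towsner-ultra} translated the Galvin--Glazer proof into the much stronger system $\Sigma^1_1\mbox{-}\mathsf{TI}_0$, but then extracted from it a proof in $\ACA_0^+$~\cite{towsner-simple}. Kreuzer~\cite{kreuzer} and Montalb\'an and Shore~\cite{ms} proved that adding an idempotent ultrafilter is conservative over the iterated Hindman theorem, for $\Pi^1_2$ sentences in particular. On the side of computability, Liao~\cite{liao} built a computable coloring with no $\Pi^0_3$ solution, while Liu and Patey~\cite{lp} established a limit on what can be coded.

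\begin{theorem}[Liu and Patey]\label[theorem]{thm:lp}
If $C$ is not arithmetic, then every arithmetic instance of Hindman's theorem has a solution which does not compute~$C$.
\end{theorem}

We show that these bounds collapse as soon as one uses the freedom, routine in applications, to choose the idempotent inside a given left ideal. Fix $d \geq 1$ and two sequences $(x_i)$ and $(y_j)$ of positive integers. A \emph{term} is an expression $x_i + y_{j_1} + \dots + y_{j_d}$ with $i \leq j_1 < \dots < j_d$, and its \emph{range} is the interval $[i, j_d]$. An \emph{admissible sum} is a non-empty sum of terms with pairwise disjoint ranges. For $d = 1$, the admissible sums are
$$
x_{i_1} + y_{j_1} + \dots + x_{i_k} + y_{j_k}, \qquad i_1 \leq j_1 < i_2 \leq j_2 < \dots < i_k \leq j_k.
$$

\begin{definition}[Hindman's theorem with prescribed summands]
$\PHT^d_\ell$ is the following statement. For every $f : \NN \to \ell$ and every infinite $B \subseteq \NN$, there are positive integers $x_0, x_1, \dots$ and positive elements $y_0 < y_1 < \cdots$ of~$B$ such that $f$ is constant on the admissible sums.
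\end{definition}

This is what the Galvin--Glazer argument gives for an idempotent of the left ideal $\beta\NN + r + \dots + r$, with $d$ copies of a non-principal ultrafilter $r$ containing~$B$. Deleting the $y_j$ from the statement gives back Hindman's theorem.

\begin{maintheorem}\label[maintheorem]{main}
Let $d \geq 1$ and let $B$ be the set of powers of~$2$.
\begin{itemize}
\item[(1)] For every computable ordinal $\alpha$, there is a computable $f : \NN \to 2$ such that every $\PHT^d_2$-solution to $(f,B)$ computes $\emptyset^{(\alpha)}$.
\item[(2)] There is a computable $f : \NN \to 2$ such that $(f,B)$ has no hyperarithmetic $\PHT^d_2$-solution.
\item[(3)] If $d \geq 2$, then $\RCA_0 \vdash \PHT^d_2 \to \ATR_0$.
\end{itemize}
\end{maintheorem}

Thus one prescribed summand per term is enough to defeat \Cref{thm:lp} for every hyperarithmetic set, and to leave $\ACA_0^+$. In particular, the conservation results above do not extend to arguments which choose an idempotent in a prescribed left ideal. Ramsey-type theorems of comparable strength are known for colorings of barriers, of $\alpha$-large sets and of infinite sets~\cite{clote,cvz,fms}. In contrast, $\PHT^d_2$ concerns colorings of integers, and mentions neither ordinals nor well-founded families. We complement the main theorem with an upper bound.

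\begin{theorem}\label[theorem]{thm:upper}
$\PCA_0 \vdash \forall d\, \forall \ell\ \PHT^d_\ell$.
\end{theorem}

The proof of \Cref{main} realizes a jump hierarchy as the unique point $Y$ with $T_n Y \to \zero$, for a computable sequence of homeomorphisms $T_n$ of Cantor space. A prescribed summand can be placed far to the right of what precedes it and, independently, far to the left of what follows it. This lets a coloring evaluate the limit of $T_n Y$ exactly. The maps $T_n$ form a transfinite tower of skew products, in the manner of Furstenberg~\cite{furstenberg} and of Beleznay and Foreman~\cite{bf}. Our coloring counts certain gaps modulo~2, an idea of Blass, Hirst and Simpson~\cite{bhs}, and the decoding uses the classical fact that a jump hierarchy can be computed from any sufficiently fast growing function (see Solovay~\cite{solovay}).

The same tower determines the exact strength of a theorem of Ellis~\cite{ellis}, stated precisely in \Cref{sec:ellis}.

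\begin{theorem}\label[theorem]{thm:ellis}
Over $\RCA_0$, $\ATR_0$ is equivalent to the statement that every pointwise limit of a sequence from a distal group of homeomorphisms of $2^\NN$ is surjective.
\end{theorem}

We do not determine the strength of Hindman's theorem itself. We also leave open whether $\ATR_0$ proves $\PHT^d_\ell$, and whether \Cref{main}(3) holds for $d = 1$.

\subsection{Finite unions}

As usual, it is easier to work with unions than with sums. Let $\Pfin(\NN)$ be the set of non-empty finite subsets of~$\NN$, and write $a < b$ for $\max a < \min b$. In such inequalities, a number is identified with its singleton. Given a \emph{block sequence} $c_0 < c_1 < \cdots$, the set of its non-empty finite unions is $\FU(c_i)$.

\begin{definition}
A \emph{marked sequence} $H$ is an infinite sequence $a_0 < n_0 < a_1 < n_1 < \cdots$ with $a_i \in \Pfin(\NN)$ and $n_i \in \NN$. The numbers $n_i$ are its \emph{markers}. A \emph{term} of $H$ is a set $a_i \cup t$, where $t$ is a $d$-element subset of $\{n_j : j \geq i\}$. We write $\AU(H)$ for the set of unions $u_0 \cup \dots \cup u_k$ of terms $u_0 < \dots < u_k$. We call $H$ a \emph{solution} to $f : \Pfin(\NN) \to \ell$ if $f$ is constant on $\AU(H)$.
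\end{definition}

\begin{lemma}[$\RCA_0$]\label[lemma]{lem:unions}
$\PHT^d_\ell$ holds if and only if every $f : \Pfin(\NN) \to \ell$ has a solution. Moreover, if each positive integer is given the $f$-color of its binary support and $B$ is the set of powers of~$2$, then every $\PHT^d_\ell$-solution computes a solution to~$f$.
\end{lemma}
\begin{proof}
Given a coloring of $\NN$ and a set $B$ with positive elements $b_0 < b_1 < \cdots$, give $c \in \Pfin(\NN)$ the color of $\sum_{s \in c} b_s$. A solution $H$ yields $x_i = \sum_{s \in a_i} b_s$ and $y_j = b_{n_j}$.

Conversely, let $(x_i), (y_j)$ be a solution in which each $y_j$ is a power of~2. Suppose the part of $H$ built so far lies below $M$. Take $2^M$ terms with disjoint increasing ranges, beyond all indices used so far, and involving only summands $y_j \geq 2^M$. By the pigeonhole principle, a non-empty sum of consecutive such terms is divisible by~$2^M$. Delete its last $d$ summands $y_j$. The remainder $x'$ is positive and divisible by $2^M$, and we let its binary support be the next block of~$H$. The next marker is $\log_2 y_j$, for some $y_j > x'$ with $j$ beyond all indices used so far. Every member of $\AU(H)$ is then the binary support of an admissible sum.
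\end{proof}

\subsection{Notation}

We identify sets with their characteristic functions. Addition on $2^\NN$ is coordinatewise modulo~2, and $\zero$ is the null sequence. We refer to Simpson~\cite{simpson} for subsystems of second-order arithmetic. Recall that $\ACA_0$ proves arithmetic transfinite induction along any well-order~\cite[Lemma V.2.1]{simpson}.

\section{Coding jump hierarchies}\label{sec:coding}

This section is devoted to \Cref{main}. Fix $d \geq 1$, a set $P$ and a well-order $\prec$ on~$\NN$. We reason in $\ACA_0$ until \Cref{sec:proof-main}, so we do not assume that the jump of $P$ can be iterated along~$\prec$.

\subsection{Triangular maps}

We view each number $\sigma = \langle e, \beta \rangle$ as a \emph{coordinate} of \emph{level} $|\sigma| = \beta$. For $z \in 2^\NN$, let $z^\beta = \{\tau \in z : |\tau| \prec \beta\}$.

\begin{definition}
The coordinate $\sigma = \langle e, \beta\rangle$ \emph{enters along $z$ at time $u$} if $u$ is the least number greater than $\sigma$ such that $\Phi_e^{P \oplus z^\beta}(e)$ halts within $u$ steps, with all queries to $z^\beta$ below~$u$. Let $J_u(z)$ be the set of coordinates entering along $z$ at a time at most~$u$, and let $J(z) = \bigcup_u J_u(z)$.

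A set $Y$ is a \emph{hierarchy} if $Y = J(Y)$. It is \emph{correct up to $\beta$} if $Y$ and $J(Y)$ agree on all coordinates of level $\preceq \beta$.
\end{definition}

By transfinite induction, there is at most one hierarchy. Over $\ACA_0$, the existence of a hierarchy for all $P$ and $\prec$ is equivalent to $\ATR_0$~\cite[Theorem VIII.3.15]{simpson}. Define
$$
T_u z = z + J_u(z), \qquad T_c = T_{s_0} \circ \dots \circ T_{s_k} \quad \text{for } c = \{s_0 < \dots < s_k\},
$$
and let $T_\emptyset$ be the identity. Thus $T_{a \cup b} = T_a T_b$ whenever $a < b$.

Write $z \equiv_m z'$ if $z$ and $z'$ agree on all coordinates $\sigma < m$. The relations $\equiv^{\preceq\beta}_m$ and $\equiv^{\prec\beta}_m$ are defined in the same way, considering only coordinates of the indicated levels. The bit $J_u(z)(\sigma)$ depends only on the coordinates of $z$ which are below $u$ and of level $\prec |\sigma|$. This gives the first two of the following facts, and the third is immediate from the definitions.
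\begin{itemize}
\item[(T1)] If $c \subseteq [0,m]$, then $T_c$ preserves each of $\equiv_m$, $\equiv^{\preceq\beta}_m$ and $\equiv^{\prec\beta}_m$.
\item[(T2)] If $c \subseteq [0,m]$ and $z \equiv^{\prec\beta}_m z'$, then $T_c z + z$ and $T_c z' + z'$ agree on level~$\beta$.
\item[(T3)] If $Y$ is correct up to $\beta$, then for each $m$ we have $T_n Y \equiv^{\preceq\beta}_m \zero$ for all sufficiently large~$n$.
\end{itemize}

\subsection{Core combinatorics}

Every point is recurrent along every block sequence. This is a general property of distal systems, but we need a proof in $\ACA_0$.

\begin{lemma}[Recurrence]\label[lemma]{lem:recurrence}
For every infinite block sequence $(c_i)$, every $z \in 2^\NN$ and every $m$, there is some $c \in \FU(c_i)$ such that $T_c z \equiv_m z$.
\end{lemma}
\begin{proof}
Finitely many coordinates have a $\prec$-greatest level. It therefore suffices to prove the following arithmetic statement by transfinite induction on~$\beta$:
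\begin{quote}
for every $m$, there is some $c \in \FU(c_i)$ with $c > m$ and $T_c z \equiv^{\preceq\beta}_m z$.
\end{quote}
Assume it for all levels $\prec \beta$. By the same remark, it holds with $\equiv^{\prec\beta}_m$ in place of $\equiv^{\preceq\beta}_m$. Fix $m$. For $i < 2^m$, choose successively $e_i \in \FU(c_j)$ such that
$$
e_i > m_i \quad\text{and}\quad T_{e_i} z \equiv^{\prec\beta}_{m_i} z, \qquad \text{where } m_0 = m \text{ and } m_{i+1} = \max e_i.
$$
Let $\Delta_i$ be the restriction of $T_{e_i} z + z$ to the coordinates below $m$ of level~$\beta$. For $i \leq j$, put $e_{ij} = e_i \cup \dots \cup e_j$. By (T1) and downward induction on~$i$, we have $T_{e_{ij}} z \equiv^{\prec\beta}_{m_i} z$. By (T2), it follows that $T_{e_{ij}} z + z$ equals $\Delta_i + \dots + \Delta_j$ on the coordinates below $m$ of level~$\beta$. Two of the $2^m+1$ partial sums of the $\Delta_i$ coincide, so $\Delta_i + \dots + \Delta_j$ vanishes for some $i \leq j$. Then $c = e_{ij}$ is as required.
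\end{proof}

Fix a marked sequence $H$. A \emph{stem} is a set of the form $c \setminus \{\max c\}$ with $c \in \AU(H)$. Two closure properties will be used throughout. If $h$ is a stem and $n > h$ is any marker, then $h \cup \{n\} \in \AU(H)$. If $c \in \AU(H)$ and $h > c$ is a stem, then $c \cup h$ is a stem.

The next lemma says that stems lead from the computable point $\zero$ to the hierarchy, whatever $H$ is.

\begin{lemma}\label[lemma]{lem:reach}
Let $Y$ be correct up to $\beta$. For every $n$, there is a stem $h > n$ such that $T_h \zero \equiv^{\preceq\beta}_n Y$.
\end{lemma}
\begin{proof}
Using (T3), choose stems $h_i$ and markers $p_i$ with $n < h_0 < p_0 < h_1 < p_1 < \cdots$ and
$$
T_{p_i} Y \equiv^{\preceq\beta}_{\max h_i} \zero.
$$
By \Cref{lem:recurrence}, some finite union $c$ of the blocks $h_i \cup \{p_i\}$ satisfies $T_c Y \equiv_n Y$. Write $c = h \cup \{p_j\}$, where $p_j = \max c$. Then $h$ is a stem and $\max h = \max h_j$. By (T1),
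$$
Y \equiv_n T_h T_{p_j} Y \equiv^{\preceq\beta}_{\max h} T_h \zero. \qedhere
$$
\end{proof}

We can moreover arrange that one further marker leads back to $\zero$ on \emph{all} levels, including those where no correct set is known to exist.

\begin{lemma}\label[lemma]{lem:exact}
Let $Y$ be correct up to $\beta$. For every $M$, there are a marker $n > M$ and a stem $h > n$ such that $z = T_h \zero$ satisfies
$$
z \equiv^{\preceq\beta}_n Y \qquad\text{and}\qquad T_n z \equiv_M \zero.
$$
\end{lemma}
\begin{proof}
Let $M_0 = M$. Given $M_i$, use (T3) and \Cref{lem:reach} to choose a marker $p_i > M_i$ and then a stem $h_i > p_i$ such that
$$
T_{p_i} Y \equiv^{\preceq\beta}_{M_i} \zero \qquad\text{and}\qquad T_{h_i} \zero \equiv^{\preceq\beta}_{p_i} Y.
$$
Put $M_{i+1} = \max h_i$ and $e_i = \{p_i\} \cup h_i$.

Let $e \in \FU(e_j)$ have first block $e_i$, and write $e = \{p_i\} \cup h$ with $h > p_i$. Then $h$ is a stem. We claim that
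\begin{equation}\label{eq:exact}
T_h \zero \equiv^{\preceq\beta}_{p_i} Y \qquad\text{and}\qquad T_e \zero \equiv^{\preceq\beta}_{M_i} \zero.
\end{equation}
The second relation follows from the first, by (T1) and the choice of~$p_i$. For the first, we use induction on the number of blocks in~$e$. The case $h = h_i$ holds by construction. Otherwise $h = h_i \cup e'$, where $T_{e'} \zero \equiv^{\preceq\beta}_{M_{i+1}} \zero$ by the induction hypothesis. By (T1), $T_h \zero \equiv^{\preceq\beta}_{M_{i+1}} T_{h_i} \zero$, which proves the claim.

Finally, \Cref{lem:recurrence} gives some $e \in \FU(e_j)$ with $T_e \zero \equiv_M \zero$. Writing $e = \{n\} \cup h$ with $n < h$, we conclude by~(\ref{eq:exact}).
\end{proof}

\subsection{The coloring}

\begin{definition}\label[definition]{def:coloring}
Let $c = \{s_0 < \dots < s_k\}$ and $d \leq i < k$. The \emph{state} of $s_i$ in $c$ is
$$
z_i = T_{\{s_{i+1}, \dots, s_{k-1}\}} \zero.
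$$
The element $s_i$ is \emph{active in $c$} if some coordinate $\sigma < s_0$ enters along $z_i$ at a time in the interval $(s_{i-d}, s_{i-d+1}]$. No other element of $c$ is active. Let $f(c)$ be the parity of the number of active elements of~$c$.
\end{definition}

The coloring $f$ is computable from $P$ and $\prec$. Note that the last element $s_k$ is never applied, and that the activity of $s_i$ depends on its state only through $z_i \uh s_i$.

From now on, $H$ is a solution to~$f$. Given a stem $g$ and a marker $n > g$, let $I(g,n) = (s, s']$, where $s < s'$ are the two least of the $d+1$ greatest elements of $g \cup \{n\}$. In other words, $I(g,n)$ is the gap which follows the last block $a_j$ used in~$g$.

\begin{lemma}[Cancellation]\label[lemma]{lem:cancel}
Let $g, g' \subseteq [0,M]$ be stems with the same minimum $s$ and the same $d-1$ greatest elements. Let $n > M$ be a marker, let $h > n$ be a stem, and suppose that $z = T_h \zero$ satisfies $T_n z \equiv_M \zero$. Then some coordinate below $s$ enters along $z$ during $I(g,n)$ if and only if some coordinate below $s$ enters along $z$ during $I(g',n)$.
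\end{lemma}
\begin{proof}
Pick a marker $p > h$, and consider the two members
$$
c = g \cup \{n\} \qquad\text{and}\qquad \hat c = g \cup \{n\} \cup h \cup \{p\}
$$
of $\AU(H)$. Let $v \in g$ be an element whose state is defined, and let $g_v$ be the part of $g$ above~$v$. The state of $v$ is $T_{g_v} \zero$ in $c$, and $T_{g_v} T_n z$ in~$\hat c$. These agree below $M$ by (T1). So the same elements of $g$ are active in $c$ and in~$\hat c$. As $f(c) = f(\hat c)$, an even number of elements of $\{n\} \cup h$ are active in~$\hat c$. The same holds in $\hat c' = g' \cup \{n\} \cup h \cup \{p\}$.

The activity of an element of $h$ depends only on $s$, $n$, $h$ and the $d-1$ elements preceding~$n$. It is therefore the same in $\hat c$ and in~$\hat c'$. Hence $n$ is active in $\hat c$ if and only if it is active in~$\hat c'$. Its state is $z$ in both sets, and the intervals tested are $I(g,n)$ and $I(g',n)$, respectively.
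\end{proof}

\subsection{Sparseness of solutions}

We now compare a stem whose last gap contains a late entry with a stem whose last gap contains no entry.

\begin{lemma}\label[lemma]{lem:sparse}
Let $Y$ be correct up to $\beta$. If $d = 1$, assume furthermore that $Y$ is a hierarchy. If a coordinate $\sigma < \min a_i$ of level $\preceq \beta$ enters along $Y$ at time~$u$, then $u \leq \max a_i$.
\end{lemma}
\begin{proof}
Let $s = \min a_i$, and suppose that $u > \max a_i$. We have two cases.
\smallskip

\noindent
Case 1: $d = 1$. Choose $j > i$ such that every element of $Y$ below $s$ enters along $Y$ by time $M = \max a_j$. Choose a marker $n > M$ with $T_n Y \equiv_M \zero$. By \Cref{lem:reach}, applied to the greatest level of a coordinate below~$n$, there is a stem $h > n$ such that $z = T_h \zero$ satisfies $z \equiv_n Y$. By (T1), $T_n z \equiv_M \zero$. Let
$$
g = a_i \qquad\text{and}\qquad g' = a_i \cup \{n_i\} \cup a_j.
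$$
Up to time $n$, the entries along $z$ are those along~$Y$. So $\sigma$ enters along $z$ during $I(g,n) = (\max a_i, n]$, while no coordinate below $s$ enters during $I(g',n) = (M,n]$. This contradicts \Cref{lem:cancel}.
\smallskip

\noindent
Case 2: $d \geq 2$. Choose $k \geq i+d$ with $u \leq \max a_k$, and let $M = n_{k+s+d}$. Let $n$, $h$ and $z$ be given by \Cref{lem:exact}. Since $z \equiv^{\preceq\beta}_n Y$ and $u < n$, the coordinate $\sigma$ enters along $z$ at time~$u$.

We have no information on the entries along $z$ at higher levels. However, each of the $s$ coordinates below $s$ enters at most once, and the $s+1$ intervals $(\max a_j, n_j]$, for $k \leq j \leq k+s$, are pairwise disjoint. Fix such a $j$ for which no coordinate below $s$ enters along $z$ during $(\max a_j, n_j]$. Let $t = \{n_j, \dots, n_{j+d-2}\}$, and let
$$
g = a_i \cup t \qquad\text{and}\qquad g' = a_i \cup \{n_i, \dots, n_{i+d-1}\} \cup a_j \cup t.
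$$
These are stems contained in $[0,M]$. The interval $I(g,n) = (\max a_i, n_j]$ contains~$u$, whereas $I(g',n) = (\max a_j, n_j]$. Again this contradicts \Cref{lem:cancel}.
\end{proof}

\begin{proposition}[$\ACA_0$]\label[proposition]{prop:decode}
Let $H$ be a solution to the coloring of \Cref{def:coloring}. If $d = 1$, assume that a hierarchy exists. Then the hierarchy exists and is computable from $H$, $P$ and $\prec$.
\end{proposition}
\begin{proof}
Let $\mu(\sigma) = \max a_i$, where $i$ is least such that $\sigma < \min a_i$. Consider the recursion
\begin{equation}\label{eq:recursion}
Z(\sigma) = J_{\mu(\sigma)}(Z)(\sigma).
\end{equation}
Its right-hand side calls $Z$ only on coordinates $\tau < \mu(\sigma)$ with $|\tau| \prec |\sigma|$. The tree of recursive calls from $\sigma$ is finitely branching, and has no infinite path because $\prec$ is a well-order. By K\"onig's lemma, it is finite. So (\ref{eq:recursion}) defines a set $Z$ computable from $H$, $P$ and $\prec$.

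We show by transfinite induction on $\beta$ that $Z$ and $J(Z)$ agree on level~$\beta$. Assume that they agree on all levels $\prec \beta$. If $d \geq 2$, let $Y$ agree with $J(Z)$ on level $\beta$ and with $Z$ elsewhere. If $d = 1$, let $Y$ be the hierarchy. In both cases $Y$ is correct up to $\beta$ and $Y^\beta = Z^\beta$; for $d = 1$, this follows from the uniqueness of hierarchies, applied below~$\beta$. Hence a coordinate $\sigma$ of level $\beta$ enters along $Z$ exactly when it enters along~$Y$, and at the same time. By \Cref{lem:sparse}, if it enters at all, it does so by time $\mu(\sigma)$. Thus $J(Z)(\sigma) = J_{\mu(\sigma)}(Z)(\sigma) = Z(\sigma)$.
\end{proof}

\subsection{Proof of \Cref{main}}\label{sec:proof-main}

By \Cref{lem:unions}, it suffices to work with colorings of $\Pfin(\NN)$ and marked sequences.
\smallskip

(1) Take $P = \emptyset$, and let $\prec$ be a computable well-order on $\NN$ of type greater than~$\alpha$. The coloring of \Cref{def:coloring} is computable, and the hierarchy exists and computes $\emptyset^{(\alpha)}$. By \Cref{prop:decode}, every solution computes the hierarchy.
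\smallskip

(2) Take $P = \emptyset$. Consider the computable linear orders $\prec$ on $\NN$ which admit a set $Y = J(Y)$ such that no descending sequence is hyperarithmetic in~$Y$. This is a $\Sigma^1_1$ property of an index for $\prec$, and it holds of all computable well-orders on~$\NN$. Since well-foundedness is not $\Sigma^1_1$, it holds of some ill-founded order $\prec$, with a witness~$Y$. By Harrison~\cite{harrison}, the well-founded part of $\prec$ has type $\omega_1^{\mathrm{CK}}$. So $Y$ computes every hyperarithmetic set, and is not itself hyperarithmetic.

Let $f$ be the computable coloring obtained from $\prec$ by \Cref{def:coloring}, and suppose that it has a hyperarithmetic solution~$H$. The sets arithmetic in $Y \oplus H$ form an $\omega$-model of $\ACA_0$ in which $\prec$ is a well-order with hierarchy~$Y$. \Cref{prop:decode}, applied in this model, gives $Y \leq_T H$, a contradiction.
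\smallskip

(3) Assume $\RCA_0 + \PHT^d_2$. The finite unions of any increasing sequence of terms of $H$ belong to $\AU(H)$. So Hindman's theorem holds for two colors, and $\ACA_0$ follows by \Cref{thm:bhs}. Given $P$ and a well-order $\prec$, let $H$ be a solution to the coloring of \Cref{def:coloring}. As $d \geq 2$, \Cref{prop:decode} shows that the hierarchy exists. This proves $\ATR_0$, and completes the proof of \Cref{main}. \qed

\section{Prescribed summands over $\PCA_0$}

We now prove \Cref{thm:upper}. The argument imitates the search for an idempotent in a minimal closed subsemigroup. Closed semigroups are represented as stabilizers of tuples of minimal points, and a $\beta$-model replaces Zorn's lemma. Countable versions of this search go back to~\cite{bhs,towsner-ultra}.

We work in $\PCA_0$. Fix $d$ and $f : \Pfin(\NN) \to \ell$. Let $X$ be the compact space of functions $\Pfin(\NN) \cup \{\emptyset\} \to \ell$, and let $x \in X$ be an extension of~$f$. For $b \in \Pfin(\NN)$, define a continuous map $S_b : X \to X$ by $(S_b z)(a) = z(a \cup b)$. Then
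$$
S_a S_b = S_{a \cup b} \qquad\text{and}\qquad (S_b x)(\emptyset) = f(b).
$$
These maps act coordinatewise on finite and countable tuples. Closed sets are coded by trees, so their non-emptiness is an arithmetic property.

\subsection{Minimal points}

Given a tuple $z$, let $\Omega(z)$ be the set of points $w$ such that each neighborhood of $w$ contains $S_a z$ for sets $a$ with arbitrarily large minimum. This is a non-empty closed set, arithmetic in~$z$. By continuity, $w \in \Omega(z)$ implies $\Omega(w) \subseteq \Omega(z)$. By compactness, the projection of $\Omega(z,z')$ on its first component is $\Omega(z)$.

\begin{definition}
A tuple $z$ is \emph{minimal} if $z \in \Omega(w)$ for every $w \in \Omega(z)$.
\end{definition}

Minimality is arithmetic. Indeed, it says that for every $n$ and every clopen $V \ni z$, the closed set $\{w \in \Omega(z) : \forall a > n\ S_a w \notin V\}$ is empty. The facts above also show that if $z$ is minimal, then so is every point of $\Omega(z)$, and that a tuple is minimal if and only if all its finite subtuples are.

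\begin{lemma}\label[lemma]{lem:minimal}
Let $\bar z$ be a minimal tuple, let $\bar v \in \Omega(\bar z)$ and let $w \in X$. There is some $y \in X$ such that $(\bar z, y)$ is minimal and belongs to $\Omega(\bar v, w)$.
\end{lemma}
\begin{proof}
We first find a minimal point in $K_0 = \Omega(\bar v, w)$. List the clopen subsets of the ambient space as $C_0, C_1, \dots$. If there is some $n$ for which
$$
K_k \cap \{p : \forall a > n\ S_a p \notin C_k\}
$$
is non-empty, let $K_{k+1}$ be this set for the least such~$n$. Otherwise, let $K_{k+1} = K_k$. The set $K = \bigcap_k K_k$ is non-empty, and $\Omega(p) \subseteq K$ for all $p \in K$. For $p \in K$, the set $\Omega(p)$ meets $C_k$ if and only if no $n$ was found at stage~$k$. So $\Omega(p)$ does not depend on $p \in K$, and each of its points is minimal.

Let $(\bar z', y') \in \Omega(\bar v, w)$ be minimal. Then $\bar z' \in \Omega(\bar v) \subseteq \Omega(\bar z)$, so $\bar z \in \Omega(\bar z')$ by minimality of~$\bar z$. Hence $(\bar z, y) \in \Omega(\bar z', y')$ for some~$y$, and this $y$ is as required.
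\end{proof}

\subsection{Notion of forcing}

For an infinite set $N$, write $\lim_N z = w$ if each neighborhood of $w$ contains $S_t z$ for all $d$-element sets $t \subseteq N$ with sufficiently large minimum. In this case $w \in \Omega(z)$. Given $z$, every infinite set has an infinite subset along which this limit exists. This follows by applying Ramsey's theorem to each coordinate in turn and diagonalizing, which can be done in $\ACA_0^+$. Fix $N_0$ and $w$ with $\lim_{N_0} x = w$.

\begin{definition}
A \emph{condition} is a triple $(\bar z, \bar v, N)$, where $\bar z$ is a finite minimal tuple, $N \subseteq N_0$ is infinite and $\bar v = \lim_N \bar z$. An \emph{extension} is obtained by lengthening $\bar z$ and $\bar v$ and shrinking~$N$. The condition \emph{excludes} a clopen set $U \subseteq X$ if there is no $y \in U$ with $(\bar z, y) \in \Omega(\bar v, w)$.
\end{definition}

\begin{lemma}\label[lemma]{lem:fixed}
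There are $y, w' \in X$ and an infinite $N \subseteq N_0$ such that $\lim_N y = w'$ and $(y,y) \in \Omega(w', w)$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be a countable coded $\beta$-model containing $x$, $w$ and $N_0$~\cite[Theorem VII.2.10]{simpson}. List the clopen subsets of $X$ as $U_0, U_1, \dots$. We define conditions $p_k = (\bar z_k, \bar v_k, N_k)$ in $\mathcal M$, starting with empty tuples and~$N_0$. Let $p_{k+1}$ be the first extension of $p_k$ in $\mathcal M$ which excludes $U_k$, if there is one, and let $p_{k+1} = p_k$ otherwise. Being such an extension is an arithmetic property. As $\mathcal M$ is a $\beta$-model, if any extension of $p_k$ excludes $U_k$, then so does $p_{k+1}$.

The tuple $\bar z = \bigcup_k \bar z_k$ is minimal, and $\bar v = \bigcup_k \bar v_k$ belongs to $\Omega(\bar z)$. Let $y$ be given by \Cref{lem:minimal}. Since $(\bar z_k, y) \in \Omega(\bar v_k, w)$, no $p_k$ excludes a neighborhood of~$y$. Choose an infinite $N \subseteq N_0$, almost contained in each $N_k$, such that $w' = \lim_N y$ exists.

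Suppose that $(y,y) \notin \Omega(w', w)$. Then some $U_k \ni y$ is such that $U_k \times U_k$ is disjoint from $\Omega(w', w)$. The triple
$$
\big((\bar z_k, y),\ (\bar v_k, w'),\ N \cap N_k\big)
$$
is an extension of~$p_k$. It excludes $U_k$, because $(\bar z_k, y, y') \in \Omega(\bar v_k, w', w)$ implies $(y,y') \in \Omega(w', w)$. Hence $p_{k+1}$ excludes $U_k$, a contradiction.
\end{proof}

\subsection{Proof of \Cref{thm:upper}}

Let $y$, $w'$ and $N$ be given by \Cref{lem:fixed}. We build a marked sequence $H$ together with decreasing clopen neighborhoods $V_i$ of~$y$, starting from $V_0 = \{z : z(\emptyset) = y(\emptyset)\}$.

Given $V_i$, use $(y,y) \in \Omega(w', w)$ to choose $a_i$, beyond the previous marker, such that $S_{a_i} w'$ and $S_{a_i} w$ both lie in~$V_i$. As $\lim_N y = w'$ and $\lim_N x = w$, there is some $n_i > a_i$ in $N$ such that
\begin{equation}\label{eq:upper}
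S_{a_i \cup t}\, y \in V_i \qquad\text{and}\qquad S_{a_i \cup t}\, x \in V_i
\end{equation}
for all $d$-element sets $t \subseteq N$ with $\min t \geq n_i$. Let $V_{i+1}$ be the intersection of $V_i$ with the finitely many sets $S_{a_k \cup t}^{-1}(V_k)$, where $k \leq i$ and $t$ is a $d$-element subset of $\{n_k, \dots, n_i\}$. By (\ref{eq:upper}), $y \in V_{i+1}$.

We claim that $S_c x \in V_k$ whenever $c \in \AU(H)$ has first block~$a_k$. For a single term, this is~(\ref{eq:upper}). Otherwise, write $c = a_k \cup t \cup c'$, where $a_k \cup t$ is the first term and $\max t = n_i$. By induction on the number of terms, $S_{c'} x \in V_{i+1}$, so $S_c x = S_{a_k \cup t} S_{c'} x \in V_k$. In particular $f(c) = y(\emptyset)$ for all $c \in \AU(H)$. We conclude by \Cref{lem:unions}. \qed

\section{Ellis's theorem for distal systems}\label{sec:ellis}

A group $G$ of homeomorphisms of $2^\NN$ is \emph{distal} if for all $z \neq z'$ there is some $m$ such that $(gz) \uh m \neq (gz') \uh m$ for every $g \in G$. Ellis~\cite{ellis} proved that the pointwise closure of a distal group is a group of bijections. The statement in \Cref{thm:ellis} is the following consequence.
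\begin{quote}
$(\mathsf{E})$ Let $R_0, R_1, \dots$ be homeomorphisms of $2^\NN$ generating a distal group~$G$. Suppose that $(R_n z)(\sigma)$ is eventually constant in $n$, for all $z$ and~$\sigma$. Then for every $w$ there is some $z$ such that $R_n z \to w$.
\end{quote}

\subsection{The lower bound}

\begin{proposition}
$\RCA_0 \vdash \mathsf{E} \to \ATR_0$.
\end{proposition}
\begin{proof}
Given $P$, let $P'_n$ be the stage $n$ approximation of its jump. The translations $z \mapsto z + P'_n$ satisfy the hypotheses of $(\mathsf E)$, and a point sent to $\zero$ in the limit is~$P'$. So $\ACA_0$ holds.

Now fix also a well-order $\prec$, and take $R_n = T_n$. The map $T_n$ fixes the coordinates $\sigma \geq n$, and adds to each other coordinate a function of coordinates below $n$ of lower level. It is therefore a homeomorphism. Given $z \neq z'$, choose a coordinate $\sigma$ of $\prec$-least level at which they differ. Each $T_n^{\pm 1}$ preserves both agreement on the levels $\prec |\sigma|$ and, given this agreement, disagreement at~$\sigma$. So the group is distal. Finally $T_n z \to z + J(z)$, so a point sent to $\zero$ in the limit is a hierarchy.
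\end{proof}

\subsection{The upper bound}

We first check that the usual proof of recurrence in distal systems is available in $\ACA_0^+$.

\begin{lemma}[$\ACA_0^+$]\label[lemma]{lem:distal}
Let $G$ be a countable distal group and let $\bar z$ be a finite tuple. If $\bar v$ lies in the closure of $G \bar z$, then $\bar z$ lies in the closure of $G \bar v$.
\end{lemma}
\begin{proof}
Choose $g_0, g_1, \dots \in G$ successively, writing $g_b = g_{s_0} \cdots g_{s_k}$ for $b = \{s_0 < \dots < s_k\}$, with $g_\emptyset$ the identity. By continuity, we can take $g_i \bar z$ so close to $\bar v$ that $g_b g_i \bar z$ is within $2^{-i}$ of $g_b \bar v$ for every $b \subseteq [0,i)$.

By the iterated Hindman theorem (\Cref{thm:bhs}), in its form for finite unions, there are a block sequence $(b_i)$ and a tuple $\bar z'$ such that $g_b \bar z \to \bar z'$ as $b \in \FU(b_i)$ and $\min b \to \infty$. By the choice of the $g_i$, the tuple $\bar z'$ lies in the closure of $G \bar v$. Since $g_{b_i} \bar z' = \lim_j g_{b_i \cup b_j} \bar z$, both $g_{b_i} \bar z$ and $g_{b_i} \bar z'$ converge to~$\bar z'$. Distality, applied to each component, gives $\bar z = \bar z'$.
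\end{proof}

We use two standard consequences of $\ATR_0$. The first is $\Sigma^1_1$ choice~\cite[Theorem V.8.3]{simpson}. The second is Kreisel's selection principle: if $\psi$ is $\Pi^1_1$ and $\forall n\, \exists u\, \psi(n,u)$, then some function $F$ satisfies $\forall n\, \psi(n, F(n))$ (see~\cite[Section VIII.4]{simpson}).

\begin{proposition}
$\ATR_0 \vdash \mathsf{E}$.
\end{proposition}
\begin{proof}
Write $Rz = \lim_n R_n z$, which is arithmetic in~$z$, and fix~$w$. Call a binary string $u$ \emph{bad} if some $y$ extending $u$ satisfies
$$
(gRy) \uh |u| \neq (gw) \uh |u| \qquad \text{for all } g \in G.
$$
This is a $\Sigma^1_1$ property. By distality, every $y$ with $Ry \neq w$ has a bad initial segment.

We claim that finitely many bad strings $u_1, \dots, u_k$ never cover $2^\NN$. Let $y_1, \dots, y_k$ be witnesses. The tuple $(Ry_1, \dots, Ry_k)$ lies in the closure of the orbit of $(y_1, \dots, y_k)$. By \Cref{lem:distal}, there is some $g \in G$ such that $gRy_i$ extends $u_i$ for every~$i$. Then $gw$ extends no~$u_i$, which proves the claim.

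By the claim and $\Sigma^1_1$ choice, for every $n$ some string of length $n$ has no bad initial segment. This property is $\Pi^1_1$, so we can select such a string $F(n)$ for each~$n$. By weak K\"onig's lemma, there is a point $y$ each of whose initial segments is extended by some $F(n)$. Then $y$ has no bad initial segment, so $Ry = w$. This completes the proof of \Cref{thm:ellis}.
\end{proof}

\end{document}
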